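\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\bf The second order flow of $p$-elastic planar networks\\ by exact penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Novaga and Pozzi on global existence for the second order flow of $p$-elastic theta-networks. Adding to the energy a large multiple of the norm of the constraint gives a semiconvex functional on $L^2$. Its unconstrained gradient flow satisfies the constraint exactly, and is the required solution. We also prove uniqueness for every $p>1$.
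\end{abstract}

{\small\textbf{Keywords:} elastic networks, exact penalization, semiconvex gradient flows}

\section{Introduction}

A \emph{theta-network} consists of three planar curves with the same initial point and the same final point. We fix their lengths $L_1,L_2,L_3>0$ and describe the $j$-th curve by its tangent angle $u^j$, a function of the arc-length $s\in I_j=(0,L_j)$. Given $p\in(1,\infty)$, we set $q=p/(p-1)$ and
\[
X=\prod_{j=1}^3L^2(I_j),\qquad W=\prod_{j=1}^3W^{1,p}(I_j),\qquad
F(u)=\frac1p\sum_{j=1}^3\int_{I_j}|u^j_s|^p\,ds .
\]
The scalar product and the norm of $X$ are denoted by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and the $p$-elastic energy $F$ is extended by $+\infty$ to $X\setminus W$. With $\tau(x)=(\cos x,\sin x)$ and $\nu(x)=(-\sin x,\cos x)$, the networks of finite energy correspond to
\[
H=\Big\{u\in W:\ \int_{I_1}\tau(u^1)\,ds=\int_{I_2}\tau(u^2)\,ds=\int_{I_3}\tau(u^3)\,ds\Big\}.
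\]
The $L^2$-gradient flow of $F$ on $H$ involves two Lagrange multipliers $\vec\lambda,\vec\mu\in\R^2$. We collect them in a vector $a=(\vec\lambda,\vec\mu)\in\R^4$, and for any such vector we write
\[
a_1=\vec\lambda-\vec\mu,\qquad a_2=-\vec\lambda,\qquad a_3=\vec\mu .
\]
The existence part of the following statement is the main result of Novaga and Pozzi \cite[Theorem~1.1]{NP}.

\begin{thm}\label{thm:existence}
Suppose that
\begin{equation}\label{lengths}
L_3<\min\{L_1,L_2\}.
\end{equation}
For every $\theta_0\in H$ and $T>0$ there are $\theta\in L^\infty(0,T;W)\cap H^1(0,T;X)$, with $\theta(0)=\theta_0$, and $a=(\vec\lambda,\vec\mu)\in L^2(0,T;\R^4)$ with the following properties, where $w^j=|\theta^j_s|^{p-2}\theta^j_s$.

(i) For every $\vp\in L^\infty(0,T;W)$,
\[
\sum_{j=1}^3\int_0^T\!\!\int_{I_j}\Big(\theta^j_t\,\vp^j+w^j\vp^j_s+a_j\cdot\nu(\theta^j)\,\vp^j\Big)\,ds\,dt=0 .
\]

(ii) For $j=1,2,3$ we have $w^j\in L^\infty(0,T;L^q(I_j))\cap L^2(0,T;H^1(I_j))$ and, for a.e.\ $t$,
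\[
w^j_s=\theta^j_t+a_j\cdot\nu(\theta^j)\ \text{ in }I_j,\qquad \theta^j_s(0,t)=\theta^j_s(L_j,t)=0 .
\]

(iii) $\theta(t)\in H$ for every $t\in[0,T]$.

\smallskip\noindent
The pair $(\theta,a)$ is unique. It satisfies $F(\theta(t))+\frac12\int_0^t\|\theta_t\|^2\le F(\theta_0)$ for all $t$, and $\|a\|_{L^\infty(0,T)}\le K$, where $K$ depends only on $p$, the lengths and $F(\theta_0)$.
\end{thm}

A pair $(\theta,a)$ in these spaces which satisfies (i)--(iii) will be called a \emph{solution} on $[0,T]$. By uniqueness, Theorem~\ref{thm:existence} defines a solution for all positive times. We also recover the other two theorems of \cite{NP}, which concern the asymptotic behavior and the case of arbitrary lengths.

\begin{thm}\label{thm:longtime}
Assume \eqref{lengths} and let $(\theta,a)$ be the global solution with datum $\theta_0\in H$. There are $t_n\to\infty$ and $z_n\in\Z^3$ such that $a(t_n)\to b\in\R^4$ and $\theta(t_n)-2\pi z_n\to\theta_\infty\in H$ in $C^1$, where, for $j=1,2,3$,
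\[
\big(|\partial_s\theta^j_\infty|^{p-2}\partial_s\theta^j_\infty\big)_s=b_j\cdot\nu(\theta^j_\infty)\ \text{ in }I_j,\qquad
\partial_s\theta^j_\infty(0)=\partial_s\theta^j_\infty(L_j)=0 .
\]
\end{thm}

\begin{thm}\label{thm:short}
Let the lengths be arbitrary, and let $\theta_0\in H$ have at least two nonconstant components. Then there is a solution on $[0,T]$ with datum $\theta_0$ for some $T>0$. If the supremum $T_{max}$ of such times is finite, then for some $i\ne j$
\[
\liminf_{t\to T_{max}^-}\ \max\{\osc\theta^i(t),\osc\theta^j(t)\}=0 .
\]
\end{thm}

The second order flow goes back to Wen \cite{Wen}, who treated closed curves with $p=2$. Open curves were considered by Lin, Lue and Schwetlick \cite{LLS}, and closed curves with general $p$ by Okabe, Pozzi and Wheeler \cite{OPW}. The proof in \cite{NP} uses minimizing movements on the nonconvex set $H$. It constructs discrete multipliers by the implicit function theorem and estimates them through a case analysis of a $4\times4$ system. It then passes to the limit in the equation, which requires $H^1$ bounds on the discrete fluxes and a monotonicity argument. Uniqueness is left open there.

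These steps are not needed here. We write the constraint as $C(u)=0$, with $C:X\to\R^4$, and take the gradient flow on the whole of $X$ of the single functional
\[
\Phi_K=F+K|C| .
\]
This functional is convex up to a quadratic term, so its flow exists for all times. A test function shows that $|C|$ cannot increase when $K$ is large. The flow therefore stays in $H$, and the multipliers are obtained by linear algebra. No limit $K\to\infty$ is taken.

Exact penalties are a classical tool in optimization \cite{Z}. They were used to keep finite-dimensional gradient systems in a feasible set by Forti, Nistri and Quincampoix \cite{FNQ}. Related reductions of constrained evolutions are due to Thibault \cite{Th} for sweeping processes, and to Adly, Hantoute and Nguyen \cite{AHN} for Lipschitz vector fields on prox-regular sets. We apply this idea to the network flow, where the driving force is the $p$-Laplacian. The test function is the one that determines the multipliers in \cite{NP}, and the uniqueness proof is the usual hypomonotonicity argument, as in \cite{AHN}.

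Section~\ref{sec:prelim} contains two lemmas on $F$ and $C$, and Section~\ref{sec:existence} the proofs of the theorems. We use one classical fact on semiconvex gradient flows, which involves no constraint. Its short proof is included in the Appendix, so that the paper is self-contained.

\section{First variation and preliminary results}\label{sec:prelim}

For $u\in X$ we define $C(u)\in\R^4$ and a linear map $B_u:\R^4\to X$ by
\begin{gather*}
C(u)=\Big(\int_{I_1}\tau(u^1)\,ds-\int_{I_2}\tau(u^2)\,ds,\ \int_{I_3}\tau(u^3)\,ds-\int_{I_1}\tau(u^1)\,ds\Big),\\
B_ua=\big(a_j\cdot\nu(u^j)\big)_{j=1,2,3}.
\end{gather*}
Thus $H=W\cap\{C=0\}$, and
\begin{equation}\label{aC}
a\cdot C(u)=\sum_{j=1}^3\int_{I_j}a_j\cdot\tau(u^j)\,ds,\qquad |a_j|\le2|a| .
\end{equation}
Since $\tau'=\nu$ and $|\tau''|=1$, Taylor's formula in \eqref{aC} gives
\begin{equation}\label{taylor}
|C(v)-C(u)-B_u^*(v-u)|\le\|v-u\|^2\qquad\text{for all }u,v\in X .
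\end{equation}
Hence $C$ is differentiable with derivative $B_u^*$, the adjoint of $B_u$. This derivative is bounded uniformly in $u$, so $C$ is Lipschitz.

For $u,\vp\in W$ the first variation of $F$ is $F'(u)\vp=\sum_j\int_{I_j}|u^j_s|^{p-2}u^j_s\,\vp^j_s\,ds$. If $u\in W$, then $B_ua\in W$, and $\nu'=-\tau$ yields
\begin{equation}\label{force}
|F'(u)B_ua|=\Big|\sum_{j=1}^3\int_{I_j}|u^j_s|^p\,a_j\cdot\tau(u^j)\,ds\Big|\le2pF(u)\,|a| .
\end{equation}

\begin{lem}\label{lem:convex}
Let $K>0$ and $\Phi_K=F+K|C|$. Then $\Phi_K+K\|\cdot\|^2$ is convex on $X$, and the sets $\{u:\Phi_K(u)\le M,\ \|u\|\le R\}$ are compact in $X$.
\end{lem}

\begin{proof}
If $|a|\le1$, the functions $x\mapsto a_j\cdot\tau(x)+x^2$ are convex, so $a\cdot C+\|\cdot\|^2$ is convex by \eqref{aC}. Taking the supremum over $|a|\le 1$ shows that $|C|+\|\cdot\|^2$ is convex, and $F$ is convex too. The sets in question are bounded and weakly closed in the reflexive space $W$, which embeds compactly in $X$.
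\end{proof}

For $u\in W$ let $m(u)$ be the second largest of the three numbers $\osc u^j$. Thus $m(u)\ge\delta$ means that at least two components have oscillation at least $\delta$. The next lemma takes the place of the determinant estimate \cite[Lemma~1]{LLS} used in \cite{NP}. Its proof uses the change of variables familiar from the Modica--Mortola inequality.

\begin{lem}\label{lem:coercive}
Given $E,\delta>0$, there is $c=c(p,E,\delta)>0$ such that, if $F(u)\le E$ and $m(u)\ge\delta$, then
\[
\|B_ua\|^2\ge c\,|a|^2\qquad\text{for all }a\in\R^4 .
\]
\end{lem}

\begin{proof}
Let $\osc u^j\ge\delta$ and write $a_j=|a_j|\tau(\alpha)$, so that $a_j\cdot\nu(x)=|a_j|\sin(\alpha-x)$. The integral of $\sin^2$ over any interval of length $\delta$ is at least $\eta=(\delta-|\sin\delta|)/2>0$, and the range of $u^j$ contains such an interval. Changing variables and using H\"older's inequality and $\sin^{2q}\le\sin^2$, we find
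\[
\eta\le\int_{I_j}\sin^2(\alpha-u^j)\,|u^j_s|\,ds\le(pE)^{1/p}\Big(\int_{I_j}\sin^2(\alpha-u^j)\,ds\Big)^{1/q}.
\]
Therefore $\int_{I_j}(a_j\cdot\nu(u^j))^2\,ds\ge3c\,|a_j|^2$, with $3c=\eta^q(pE)^{-q/p}$. This holds for two distinct indices $i,j$. Since $a_1+a_2+a_3=0$ and $|a|^2=|a_2|^2+|a_3|^2$, we have $|a|^2\le3(|a_i|^2+|a_j|^2)$, and the claim follows.
\end{proof}

Finally we state an elementary case of the existence theorem for semiconvex gradient flows (see \cite[Chapter~III]{Br} or \cite{AGS}). It is proved in the Appendix.

\begin{prop}\label{prop:flow}
Let $K>0$ and $\Phi:X\to[0,+\infty]$. Suppose that $\Phi+K\|\cdot\|^2$ is convex and that the sets $\{u:\Phi(u)\le M,\ \|u\|\le R\}$ are compact. If $\Phi(u_0)<\infty$, there is $u\in H^1_{loc}([0,\infty);X)$ with $u(0)=u_0$ such that
\begin{equation}\label{EI}
\Phi(u(t))+\frac12\int_0^t\|u_t\|^2\le\Phi(u_0)\qquad\text{for all }t\ge0,
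\end{equation}
and, for a.e.\ $t>0$,
\begin{equation}\label{VI}
\Phi(u)\le\Phi(v)+\langle u_t,v-u\rangle+K\|v-u\|^2\qquad\text{for all }v\in X .
\end{equation}
\end{prop}

\section{Existence of solutions}\label{sec:existence}

\subsection{The penalization procedure}

Let $\theta_0\in H$, $E>F(\theta_0)$ and $K>0$. By Lemma~\ref{lem:convex} we can apply Proposition~\ref{prop:flow} to $\Phi_K$ and $\theta_0$. We call the resulting curve $\theta$ a \emph{penalized flow}. Since $C(\theta_0)=0$, inequality \eqref{EI} reads
\begin{equation}\label{energy}
F(\theta(t))+K|C(\theta(t))|+\frac12\int_0^t\|\theta_t\|^2\le F(\theta_0)<E\qquad\text{for all }t\ge0 .
\end{equation}
On every interval $[0,T]$ the curve $\theta$ is continuous in $X$ and bounded in the separable reflexive space $W$. Hence $\theta\in L^\infty(0,T;W)\cap H^1(0,T;X)$.

\begin{prop}\label{prop:exact}
Let $\delta>0$, let $c=c(p,E,\delta)$ be as in Lemma~\ref{lem:coercive}, and let $K\ge2pE/c$. If the penalized flow satisfies $m(\theta(t))\ge\delta$ on $[0,T]$, then $(\theta,a)$ is a solution on $[0,T]$ for some $a$ with $\|a\|_{L^\infty(0,T)}\le K$.
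\end{prop}

\begin{proof}
Write $B=B_{\theta(t)}$ and $g(t)=C(\theta(t))$. The function $g$ is absolutely continuous, with $g(0)=0$ and $g'=B^*\theta_t$ a.e. We take $v=\theta+\ve\vp$ in \eqref{VI}, divide by $\ve$ and let $\ve\downarrow0$. By \eqref{taylor} we obtain, for a.e.\ $t$ and all $\vp\in W$,
\begin{equation}\label{variation}
\langle\theta_t,\vp\rangle+F'(\theta)\vp\ge
\begin{cases}
-K\langle Be,\vp\rangle,\quad e=g/|g|,&\text{if }g(t)\ne0,\\
-K|B^*\vp|&\text{if }g(t)=0 .
\end{cases}
\end{equation}

\emph{The constraint.} Where $g(t)\ne0$ we choose $\vp=-Be$. By \eqref{force} and Lemma~\ref{lem:coercive},
\[
e\cdot g'=\langle\theta_t,Be\rangle\le-F'(\theta)Be-K\|Be\|^2\le2pE-Kc\le0 .
\]
Thus $(|g|^2)'=2g\cdot g'\le0$ a.e., and $g\equiv0$ on $[0,T]$. This is (iii).

\emph{The multipliers.} The second case of \eqref{variation} now holds for a.e.\ $t$. Applied to $\pm\vp$, it shows that the linear form on the left vanishes on the kernel of $B^*:W\to\R^4$. The form therefore equals $-a\cdot B^*\vp$ for some $a=a(t)\in\R^4$, that is,
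\begin{equation}\label{equation}
\langle\theta_t,\vp\rangle+F'(\theta)\vp+\langle Ba,\vp\rangle=0\qquad\text{for all }\vp\in W .
\end{equation}
Since $B^*\theta_t=g'=0$, the choice $\vp=Bb$ gives
\[
\langle Ba,Bb\rangle=-F'(\theta)Bb\qquad\text{for all }b\in\R^4 .
\]
This linear system for $a$ has measurable coefficients and is invertible by Lemma~\ref{lem:coercive}, so $a$ is measurable. Taking $b=a$ we get $c|a|^2\le2pE|a|$, whence $|a|\le K$. Integrating \eqref{equation} in time gives (i).

\emph{Regularity.} Equation \eqref{equation} says that, for a.e.\ $t$, the function $w^j$ has the weak derivative $\theta^j_t+a_j\cdot\nu(\theta^j)$ and vanishes at both ends of $I_j$. This derivative lies in $L^2(0,T;L^2(I_j))$, so $w^j\in L^2(0,T;H^1_0(I_j))$. Moreover $\int_{I_j}|w^j|^q\,ds\le pE$, and $\theta^j_s=|w^j|^{q-2}w^j$ is continuous in $s$ and vanishes at the ends. This is (ii).
\end{proof}

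\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
\emph{Existence.} Let $d=\min\{L_1,L_2\}-L_3>0$, and choose
\[
E=F(\theta_0)+1,\qquad \delta=\frac{d}{2\max\{L_1,L_2\}},\qquad K=\max\Big\{\frac{2pE}{c(p,E,\delta)},\frac{4E}{d}\Big\}.
\]
By \eqref{energy} the penalized flow satisfies $|C(\theta(t))|\le d/4$ for all $t$. Since $\tau$ is $1$-Lipschitz and $|\tau|=1$, for $j=1,2$ we have
\[
L_j(1-\osc\theta^j)\le\Big|\int_{I_j}\tau(\theta^j)\,ds\Big|
\le\Big|\int_{I_3}\tau(\theta^3)\,ds\Big|+2|C(\theta)|\le L_3+\frac d2\le L_j-\frac d2 .
\]
Hence $m(\theta(t))\ge\delta$ for all $t\ge0$. Proposition~\ref{prop:exact} and \eqref{energy} give a solution on $[0,T]$ with the stated bounds.

\emph{Uniqueness.} Let $(u,a)$ and $(v,b)$ be solutions with the same datum. We test (i) for both with $(u-v)\chi_{(0,t)}$ and subtract. Using the monotonicity of $F'$, and then \eqref{taylor} with $C(u)=C(v)=0$, we obtain
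\[
\frac12\|u(t)-v(t)\|^2\le\int_0^t\big(a\cdot B_u^*(v-u)+b\cdot B_v^*(u-v)\big)\le\int_0^t(|a|+|b|)\,\|u-v\|^2 .
\]
By Gronwall's lemma $u=v$; this step does not use \eqref{lengths}. In particular both curves coincide with the one constructed above. Then (ii) gives $B_u(a-b)=0$, and Lemma~\ref{lem:coercive} gives $a=b$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
A curve that is continuous in $X$ and bounded in $W$ is continuous in the uniform norm, by compactness of the embedding $W\subset\prod_jC^0(\bar I_j)$. So $m$ is continuous along penalized flows, and Proposition~\ref{prop:exact} with $\delta=m(\theta_0)/2$ gives a solution for a short time. By uniqueness, $\theta$ is well defined on $[0,T_{max})$.

Suppose that $T_{max}<\infty$ and that $m(\theta(t))\ge2\delta$ on $[t_0,T_{max})$ for some $\delta>0$ and $t_0<T_{max}$. Let $u$ be a penalized flow starting from $\theta(t_0)$ at time $t_0$, with $E>F(\theta(t_0))$ and $K=2pE/c(p,E,\delta)$. Let $t_1\in(t_0,\infty]$ be the first time at which $m(u)=\delta$. By Proposition~\ref{prop:exact}, $u$ is a solution up to time $t_1$, so $u=\theta$ on $[t_0,\min\{t_1,T_{max}\})$. There $m(u)\ge2\delta$, which forces $t_1>T_{max}$. Hence $u$ extends the solution beyond $T_{max}$, a contradiction.

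Thus $m(\theta(t_n))\to0$ for some $t_n\uparrow T_{max}$. Along a subsequence the two smallest oscillations are attained by the same pair of indices, and the claim follows.
\end{proof}

\subsection{Long-time behavior}

\begin{proof}[Proof of Theorem~\ref{thm:longtime}]
The bounds of Theorem~\ref{thm:existence} do not depend on $T$. We can therefore choose times $t_n\to\infty$ at which (ii) holds, such that $\|\theta_t(t_n)\|\to0$ and $a(t_n)\to b$. For suitable $z_n\in\Z^3$ the functions $u_n=\theta(t_n)-2\pi z_n$ are bounded in $W$, so a subsequence converges uniformly to some $\theta_\infty\in H$. By (ii), $w^j(t_n)\in H^1_0(I_j)$ and $w^j_s(t_n)\to b_j\cdot\nu(\theta^j_\infty)$ in $L^2(I_j)$. Hence $w^j(t_n)$ converges in $H^1_0(I_j)$, and uniformly, to a function $w^j_\infty$ with derivative $b_j\cdot\nu(\theta^j_\infty)$. Then $\partial_su^j_n=|w^j(t_n)|^{q-2}w^j(t_n)$ converges uniformly too. It follows that $u_n\to\theta_\infty$ in $C^1$ and that $w^j_\infty=|\partial_s\theta^j_\infty|^{p-2}\partial_s\theta^j_\infty$, which gives the equation and the boundary conditions.
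\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
We follow the standard implicit Euler argument. The compactness assumption implies that $\Phi$ is lower semicontinuous and that, for $h\in(0,1)$ and $k\ge1$, we can choose inductively a minimizer $u_k$ of $\Phi+\|\cdot-u_{k-1}\|^2/(2h)$. Let $u^h$ be the piecewise affine curve with $u^h(kh)=u_k$, and let $\bar u^h=u_k$ on $((k-1)h,kh]$. Comparing $u_k$ with $u_{k-1}$ and summing, we get
\begin{equation}\label{EIh}
\Phi(\bar u^h(t))+\frac12\int_0^t\|u^h_t\|^2\le\Phi(u_0).
\end{equation}
Comparing $u_k$ with $u_k+\ve(v-u_k)$, using the convexity of $\Phi+K\|\cdot-u_k\|^2$ and letting $\ve\downarrow0$, we get
\begin{equation}\label{VIh}
\Phi(\bar u^h)\le\Phi(v)+\langle u^h_t,v-\bar u^h\rangle+K\|v-\bar u^h\|^2 .
\end{equation}
By \eqref{EIh} the curves $u^h$ are uniformly $\frac12$-H\"older continuous, $\|u^h-\bar u^h\|^2\le2h\Phi(u_0)$, and for each $t$ the points $\bar u^h(t)$ lie in a compact set. By the Arzel\`a--Ascoli theorem, along a sequence $h\to0$ both $u^h$ and $\bar u^h$ converge locally uniformly to a curve $u$, and $u^h_t\rightharpoonup u_t$ in $L^2(0,\infty;X)$. Lower semicontinuity turns \eqref{EIh} into \eqref{EI}. Integrating \eqref{VIh} over $(t,t+r)$ and using Fatou's lemma, we find
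\[
\int_t^{t+r}\Phi(u)\le\int_t^{t+r}\big(\Phi(v)+\langle u_t,v-u\rangle+K\|v-u\|^2\big).
\]
We divide by $r$ and let $r\downarrow0$. Since $\Phi\circ u$ is lower semicontinuous, \eqref{VI} holds for all $v$ at every Lebesgue point of $u_t$.
\end{proof}

\end{document}
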